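# Isotropic quasiconvex energies with compact connected sublevel sets and no polyconvex rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voss, Ghiba, Martin and Neff disproved Mielke's conjecture that an isotropic rank-one convex function $W$ on $\mathrm{GL}^+(2)$ with compact connected sublevel sets is polyconvex. We show that the conjecture cannot be repaired by changing the energy scale. In every dimension $n\ge2$ there is a quasiconvex $W$ with these properties such that $\phi\circ W$ is polyconvex only for constant $\phi$. For planar energies of class $C^{2,1}$ we determine the obstruction exactly: a strictly increasing $\phi$ with $\phi\circ W$ polyconvex exists if and only if every point with $DW=0$ and $D^2W=0$ is a global minimizer. This criterion fails in $C^{2,\alpha}$ for every $\alpha<1$, and it fails for every $n\ge3$.

## 1 Mielke's conjecture and the energy scale

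The lower semicontinuity of an elastic energy $\int_\Omega W(\nabla\varphi)\,dx$ is tied to Morrey's notion of *quasiconvexity* [12],
$$\int_\Omega W(F+\nabla\vartheta)\,dx\ \ge\ |\Omega|\,W(F)\qquad\text{for all }F\text{ and all }\vartheta\in W_0^{1,\infty}(\Omega;\mathbb R^n).$$
Here $W\colon\mathrm{GL}^+(n)\to\mathbb R$ is extended by $+\infty$. In practice one works with two simpler notions. The energy is *rank-one convex* if it is convex along all lines with a direction of rank one. It is *polyconvex* if $W=P\circ M$, where $M(F)$ is the vector of all minors of $F$ and $P$ is convex with values in $\mathbb R\cup\{\infty\}$. A set is polyconvex if it has the form $\{P\circ M\le0\}$ for such a $P$.

We call $W$ *isotropic* if $W(Q_1FQ_2)=W(F)$ for all $Q_1,Q_2\in\mathrm{SO}(n)$. Let $\mathcal M_n$ be the class of isotropic rank-one convex functions $W\colon\mathrm{GL}^+(n)\to\mathbb R$ whose sublevel sets $S_c=\{W\le c\}$ are compact and connected.

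By a theorem of Cardaliaguet and Tahraoui [6], see also [8], all sublevel sets of any $W\in\mathcal M_2$ are polyconvex. This led to the following conjecture.

**Conjecture 1.1** (Mielke [11]). *Every $W\in\mathcal M_2$ is polyconvex.*

Voss, Ghiba, Martin and Neff [14] refuted it with the energy
$$W_0(F)=K-\log K+\log\det F+\frac1{\det F},\qquad K=\frac{\lambda_1}{\lambda_2},$$
where $\lambda_1\ge\lambda_2$ are the singular values of $F$. Astala, Faraco, Guerra, Koski and Kristensen [3] later proved the quasiconvexity inequality for $W_0-1/\det$, and hence for $W_0$, with diffeomorphisms as test maps.

The theorem behind the conjecture involves only sublevel sets, and these do not change when $W$ is replaced by $\phi\circ W$ with $\phi$ strictly increasing. One might therefore expect the conjecture to hold after such a *rescaling*. For ordinary convexity this is a classical problem of de Finetti and Fenchel, see [7, 9]. Our first result rules out this weaker form of the conjecture as well.

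**Theorem 1.2.** *For every $n\ge2$ there is a quasiconvex $W\in\mathcal M_n$ such that $\phi\circ W$ is polyconvex only if $\phi$ is constant on the range of $W$. Moreover:*

*i) for $n=2$, one can take $W\in C^\infty$;*

*ii) for $n\ge3$, one can take $W\in C^3$ such that $W(F)-|F|^2$ is quasiconvex and $S_c$ is not polyconvex for all sufficiently large $c$.*

By ii), the Cardaliaguet–Tahraoui theorem is false in every dimension $n\ge3$. In the plane, we can say exactly which smooth energies admit a rescaling. Call $F$ a *flat point* of $W$ if $DW(F)=0$ and $D^2W(F)=0$.

**Theorem 1.3.** *For $W\in\mathcal M_2\cap C^{2,1}_{\mathrm{loc}}$, the following are equivalent:*

*i) $\phi\circ W$ is polyconvex for some strictly increasing $\phi$;*

*ii) every flat point of $W$ is a global minimizer.*

*In this case $\phi$ can be chosen convex, and smooth on $(\min W,\infty)$.*

Condition ii) holds for all strictly Legendre–Hadamard elliptic energies. It also holds for $W_0$, whose only critical points are its minimizers. Since $W_0\in C^{2,1}_{\mathrm{loc}}$ (see Section 2.3), this energy *does* have a polyconvex rescaling. Theorem 1.2 thus describes a strictly stronger failure than the example in [14]. In Appendix A we show that $C^{2,1}$ cannot be weakened to $C^{2,\alpha}$ in Theorem 1.3.

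## 2 Background and preliminaries

We write $|F|$ for the Frobenius norm, $I$ for the identity matrix, and $f(t)=W(tI)$. As in [14], a function on an interval is *q-convex* if its sublevel sets are intervals. Recall that finite rank-one convex functions are locally Lipschitz.

### 2.1 Sublevel sets and rescalings

**Lemma 2.1.** *Let $W\colon\mathrm{GL}^+(n)\to\mathbb R$ be isotropic and rank-one convex.*

*i) $W$ does not increase when two singular values move towards each other at fixed product. Moreover, $W(F)\ge f((\det F)^{1/n})$, and all sublevel sets of $W$ are connected if and only if $f$ is q-convex.*

*ii) Let $W\in\mathcal M_n$ and let $\phi\circ W$ be rank-one convex. Then $\phi$ is nondecreasing on $[\min W,\infty)$ and locally Lipschitz on $(\min W,\infty)$. It is either constant or strictly increasing on some half-line.*

*Proof.* i) The block $\left(\begin{smallmatrix}t&s\\0&t\end{smallmatrix}\right)$ has singular values with product $t^2$ and difference $|s|$. As a function of $s$, the energy is even and convex, which gives the first claim.

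Let $t=(\det F)^{1/n}$. Rotate $F$ continuously to a positive diagonal matrix. Then repeatedly move a pair $\lambda_i>t>\lambda_j$ together until one of the two equals $t$. This joins $F$ to $tI$ by a path along which $W$ does not increase. Hence $S_c$ is connected if $\{f\le c\}$ is an interval. Conversely, $\{f\le c\}$ is the image of $S_c$ under $\det^{1/n}$.

ii) By i), there is a minimizer $t_0I$. The function $\sigma(s)=W(t_0I+s\,e_1\otimes e_2)$ is even, convex and unbounded. It therefore maps some interval $(s_0,\infty)$ increasingly onto $(\min W,\infty)$, with locally Lipschitz inverse. The claims follow because $\phi\circ\sigma$ is even and convex as well. ∎

We will use the following fact due to Ball [4]:
$$\operatorname{conv}M(\mathrm{GL}^+(2))=\mathbb R^{2\times2}\times(0,\infty).\tag{2.1}$$

**Lemma 2.2.** *Let $P\colon\mathrm{GL}^+(2)\to\mathbb R$ be polyconvex. For every $F$ there are $B\in\mathbb R^{2\times2}$ and $c\in\mathbb R$ with*
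$$P(F+H)\ge P(F)+\langle B,H\rangle+c\det H\qquad\text{whenever }F+H\in\mathrm{GL}^+(2).$$
*If $P(F+H)=P(F)+o(|H|^2)$, then $F$ is a global minimizer.*

*Proof.* The set (2.1) is open, so the convex representative of $P$ has a subgradient at $M(F)$. In the second situation we obtain $B=0$ and $c\det H\le0$ for all $H$. Thus $c=0$. ∎

### 2.2 Polyconvex minorants in terms of singular values

Let $W\in C^2(\mathrm{GL}^+(2))$ be isotropic and rank-one convex. The function $g(\nu)=W(\operatorname{diag}\nu)$ on $(0,\infty)^2$ is symmetric and convex in each variable. For $\gamma,\nu\in\mathcal V=\{\nu_1\ge\nu_2>0\}$, put
$$p=\nu_1-\gamma_1,\quad q=\nu_2-\gamma_2,\quad\delta=\gamma_1-\gamma_2,\quad\Delta=g(\nu)-g(\gamma),\quad N_c=g_1p+g_2q+c\,pq.$$
Derivatives $g_i,g_{ij}$ are evaluated at $\gamma$ unless stated otherwise. The functions
$$c_-=-\frac{g_1-g_2}{\gamma_1-\gamma_2},\qquad c_+=\frac{g_1+g_2}{\gamma_1+\gamma_2}$$
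are continuous on $\mathcal V$ if we set $c_-=g_{12}-g_{11}$ for $\delta=0$. Lemma 2.1 i) gives $\gamma_1g_1\ge\gamma_2g_2$, and hence
$$c_-\le c_+,\qquad g_1-c_+\gamma_2\ge0,\qquad g_1+c_-\delta=g_2.\tag{2.2}$$
We call the pair $(\gamma,\nu)$ *compatible* if $\nu_2\le\gamma_1$ and $\nu_1\ge\gamma_2$. This always holds when $pq\le0$.

The next lemma goes back to Šilhavý [13], see also [11]. We include a short proof.

**Lemma 2.3.** *i) For $c\in[c_-,c_+]$, the expression $N_c$ is a polyconvex function of the matrix with singular values $\nu$.*

*ii) For compatible pairs, $\Delta\ge N_{c_+}$ if $pq\le0$, and $\Delta\ge N_{c_-}$ if $pq\ge0$.*

*Proof.* i) Up to an additive constant, $N_c$ equals
$$c\,\nu_1\nu_2+\tfrac12(\gamma_1+\gamma_2)(c_+-c)(\nu_1+\nu_2)+\tfrac12\delta\,(c-c_-)(\nu_1-\nu_2),$$
and $\nu_1\pm\nu_2$ are convex functions of the matrix by (2.3) below.

ii) Let $F=\operatorname{diag}\gamma$, so that $DW(F)=\operatorname{diag}(g_1,g_2)$. Define
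$$\ell_c(G)=\langle DW(F),G-F\rangle+c\det(G-F)=c\det G+(g_1-c\gamma_2)G_{11}+(g_2-c\gamma_1)G_{22}+\text{const}.$$
Then $\ell_c(\operatorname{diag}\nu)=N_c$. Rank-one convexity gives $W(G)-W(F)\ge\ell_c(G)$ whenever $\det(G-F)=0$. Let $R$ be a rotation whose angle runs from $0$ to $\pi/2$.

If $pq\le0$, take $G=R\operatorname{diag}(\nu)R$. Then $\det G$ and $G_{11}-G_{22}$ are constant, so $\ell_{c_+}(G)=N_{c_+}$. The determinant of $G-F$ passes from $pq\le0$ to $(\nu_2+\gamma_1)(\nu_1+\gamma_2)>0$.

If $pq\ge0$, take $G=R\operatorname{diag}(\nu)R^T$. Then $\det G$ and $\operatorname{tr}G$ are constant, so $\ell_{c_-}(G)=N_{c_-}$. The determinant of $G-F$ passes from $pq\ge0$ to $(\nu_2-\gamma_1)(\nu_1-\gamma_2)\le0$.

In both cases $\det(G-F)=0$ for some $R$. ∎

### 2.3 Previous examples of quasiconvex, non-polyconvex functions

Identify $F\in\mathbb R^{2\times2}$ with $(a_+,a_-)\in\mathbb C^2$ through $Fz=a_+z+a_-\bar z$, and put
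$$\lambda_1=|a_+|+|a_-|,\qquad\lambda_2=|a_+|-|a_-|.\tag{2.3}$$
Then $\det F=\lambda_1\lambda_2$, and on $\mathrm{GL}^+(2)$ these are the singular values. In these coordinates, $W_0$ is a smooth function plus $|a_-|^3$ times a smooth function. In particular, $W_0\in C^{2,1}_{\mathrm{loc}}$.

Our examples are built from two known functions. The first was found by Burkholder and by Šverák, and its quasiconvexity was proved only recently.

**Proposition 2.4** (Agazzi et al. [1, Theorem 1]). *The function $L$ given by $L(F)=\det F$ for $\lambda_1\le1$ and $L(F)=2|a_+|-1$ for $\lambda_1>1$ is quasiconvex on $\mathbb R^{2\times2}$.*

Since the determinant is a null Lagrangian, it follows that
$$T_t(a_+,a_-):=t^2L(F/t)-\det F=(\lambda_1-t)_+\,(t-\lambda_2)$$
is quasiconvex for every $t>0$.

The second function is the Alibert–Dacorogna–Marcellini polynomial. Its exact range of quasiconvexity was determined in [5], but the following is all we need.

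**Proposition 2.5** (Alibert and Dacorogna [2]). *There is $\gamma_0>1$ such that $A(G)=|G|^2(|G|^2-2\gamma_0\det G)$ is quasiconvex on $\mathbb R^{2\times2}$.*

Note that $A(I)=4(1-\gamma_0)<0$.

## 3 The counterexamples

### 3.1 Auxiliary results

The function $T_1$ vanishes on an open set and is negative elsewhere on the ray $\{sI\}$. We first smooth it in a way that keeps it monotone along this ray.

**Lemma 3.1.** *There is a continuous quasiconvex function $T\colon\mathbb R^{2\times2}\to\mathbb R$, isotropic and smooth on $\mathrm{GL}^+(2)$, such that*

*a) $T=0$ if $\lambda_1\le1$;*

*b) $T\ge0$ if $\lambda_2\le1$;*

*c) $T\le-1$ if $\lambda_2\ge5$;*

*d) $s\mapsto T(sI)$ is nonincreasing on $(0,\infty)$.*

*Proof.* Let $b$ be a smooth radial probability density on $\mathbb C$ with support in $\{\frac12\le|\omega|\le1\}$. Let $\chi$ be smooth and nonincreasing, equal to $1$ near $0$ and equal to $0$ on $[1,\infty)$. Put $\beta(v)=c_0\chi(v)v^{-2}e^{-1/v}$, with $c_0$ chosen so that $\int_0^\infty\beta=1$. Since $\chi$ is nonincreasing,
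$$\int_0^v\beta\ \ge\ c_0\chi(v)e^{-1/v}=v^2\beta(v).\tag{3.1}$$
For $(t,\omega)\in\mathbb R\times\mathbb C$, put $v=t-|\omega|-1$ and
$$\rho(t,\omega)=\beta(v)\,v^{-4}\,b(\omega/v^2)\quad\text{if }v>0,\qquad\rho(t,\omega)=0\quad\text{otherwise}.$$
This is a probability density whose $v$-marginal is $\beta$. On its support we have $v^2/2\le|\omega|\le v^2\le1$ and $t+|\omega|\le4$. The density is smooth away from $(1,0)$. Each of its derivatives is bounded by $Cv^{-m}e^{-1/v}$ for suitable $C$ and $m$, so it is smooth at $(1,0)$ too. Define
$$T(a_+,a_-)=\int\rho(t,\omega)\,T_t(a_+,a_--\omega)\,dt\,d\omega .$$

As an average of translates of quasiconvex functions, $T$ is quasiconvex. It depends only on $|a_+|$ and $|a_-|$. In the variables $(|a_+|,a_-)\in\mathbb R\times\mathbb C$, it is the convolution of $\rho$ with $(s,w)\mapsto(s+|w|)_+(|w|-s)$. Hence $T$ is smooth wherever $a_+\ne0$.

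Properties a)–c) follow from the following estimates on the support of $\rho$:
$$|a_+|+|a_--\omega|-t\le\lambda_1-1,\qquad 1-\lambda_2\le t-|a_+|+|a_--\omega|\le4-\lambda_2 .$$
For c), observe also that $|a_+|+|a_--\omega|-t\ge\lambda_2-4$.

To prove d), let $r=s-1>0$. By (3.1),
$$\frac12\frac{d}{ds}T(sI)=\int_{\{v<r\}}(t-s)\,\rho\ \le\ \int_0^r(v^2+v-r)\,\beta(v)\,dv=\int_0^r\Big(v^2\beta(v)-\int_0^v\beta\Big)dv\le0 .\qquad∎$$

For higher dimensions we need a strengthened form of the non-polyconvexity of $A$. Put $m(G)=(1,G,\det G)\in\mathbb R^6$.

**Lemma 3.2.** *There are finitely many $G_i\in\mathrm{GL}^+(2)$, $\theta_i>0$ and $b_i>A(G_i)-A(I)$ with*
$$\sum_i\theta_i\,m(G_i)=m(I),\qquad\sum_i\theta_i\,b_i\,m(G_i)=0.$$

*Proof.* By (2.1), the vectors $m(G)$ with $G\in\mathrm{GL}^+(2)$ generate the open convex cone $\mathcal C=(0,\infty)\times\mathbb R^{2\times2}\times(0,\infty)$. Every point of $\mathcal C$ thus has a neighbourhood inside the cone generated by finitely many of them.

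For large $R$, it follows that $m(I)-R^{-3}m(RI)$ is a nonnegative combination of vectors $m(G)$ from a fixed finite family. Adding the mass $R^{-3}$ at $RI$, we obtain a probability measure $\mu$ with $\int m\,d\mu=m(I)$. The first and last components of
$$v=\int\big(A(I)-A(G)\big)\,m(G)\,d\mu(G)$$
are $|A(I)|R+O(1)$ and $|A(I)|R^3+O(1)$. Fix $R$ so large that $v\in\mathcal C$.

Choose a finite set $\mathcal G\subset\mathrm{GL}^+(2)$ such that $v$ is interior to the cone generated by $m(\mathcal G)$. Since $m(I)$ is interior to $\mathcal C$, some finitely supported probability measure $\mu'$ satisfies $\int m\,d\mu'=m(I)$ and charges every point of $\mathcal G$. Replace $\mu$ by $(1-s)\mu+s\mu'$ with $s>0$ small, and write $\mu=\sum\theta_i\delta_{G_i}$.

The new vector $v$ is interior to the cone generated by the $m(G_i)$. Hence $v=\sum\theta_ir_i\,m(G_i)$ with all $r_i>0$. Now take $b_i=A(G_i)-A(I)+r_i$. ∎

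### 3.2 Main properties of the planar counterexample

Fix a smooth convex function $\psi\colon\mathbb R\to[0,\infty)$ that vanishes exactly on $(-\infty,0]$ and satisfies $\psi(1)=1$.

*Proof of Theorem 1.2 for $n=2$.* Let
$$W(F)=\psi(|F|^2-2)+\sum_{j=1}^\infty\psi\big(1+T(6^jF)\big).$$
By Lemma 3.1, the $j$-th term of the series vanishes if $\lambda_2\ge5\cdot6^{-j}$. It is at least $1$ if $\lambda_2\le6^{-j}$, and it equals $1$ if $\lambda_1\le6^{-j}$.

The series is therefore locally finite on $\mathrm{GL}^+(2)$ and equals $+\infty$ elsewhere. All its terms are finite, nonnegative and quasiconvex. Hence $W$ is smooth, isotropic, quasiconvex and rank-one convex.

The sublevel sets are compact, because $W\to\infty$ as $\lambda_2\to0$ or $|F|\to\infty$. The function $f$ is nonincreasing on $(0,1]$ and nondecreasing on $[1,\infty)$, so they are connected by Lemma 2.1.

Finally, $W\equiv j$ on the nonempty open set
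$$\{5\cdot6^{-j-1}<\lambda_2\le\lambda_1<6^{-j}\}.$$
If $\phi\circ W$ is polyconvex, Lemma 2.2 gives $\phi(j)=\min(\phi\circ W)$ for every $j\ge1$. By Lemma 2.1 ii), $\phi$ is constant. ∎

### 3.3 The counterexample in higher dimensions

*Proof of Theorem 1.2 for $n\ge3$.* Let $F^\flat$ be the upper left $2\times2$ block of $F$. For small $\varepsilon>0$, put
$$U(F)=(F_{33}+\dots+F_{nn})_+^4+\varepsilon A(F^\flat),\qquad E(F)=\log\iint e^{U(Q_1FQ_2)}\,dQ_1\,dQ_2,$$
where we integrate against the Haar probability measure of $\mathrm{SO}(n)$. Define
$$W(F)=E(F)+|F|^2+\frac1{\det F}.$$

*Convexity properties.* Applying Proposition 2.5 on two-dimensional slices shows that $U$ is quasiconvex. The functional $u\mapsto\log\int e^u$ is convex and monotone, so $E$ is quasiconvex too. It is also isotropic and of class $C^3$. Hence $W$ is isotropic, rank-one convex and $C^3$, and both $W$ and $W-|F|^2$ are quasiconvex.

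*Sublevel sets.* We have $E(tI)=\ell(t^4)$, where $\ell(s)=\log\int e^{sU(Q)}dQ$. The function $\ell$ is convex, with $\ell(0)=0$ and $\ell'(0)=\int U(Q)\,dQ>0$ for small $\varepsilon$. Thus $f$ is convex. Lemma 2.1, applied to $E$, gives $E\ge0$ on $\mathrm{GL}^+(n)$. Altogether, $W\in\mathcal M_n$.

*Failure of polyconvexity.* Since $U$ is homogeneous of degree four,
$$\lim_{t\to\infty}t^{-4}\,W(tF)=V(F):=\max_{Q_1,Q_2}U(Q_1FQ_2).\tag{3.2}$$
Take $G_i,\theta_i,b_i$ from Lemma 3.2, and fix $a>1$ larger than all singular values of the $G_i$. With $\alpha=(n-2)a$, let
$$F_i=\operatorname{diag}\Big(G_i,\ a-\frac{\varepsilon b_i}{4\alpha^3},\ a,\dots,a\Big),\qquad\bar F=\operatorname{diag}(1,1,a,\dots,a).$$
Each minor of $F_i$ is a component of $m(G_i)$ times an affine function of $b_i$. Lemma 3.2 therefore yields
$$\sum_i\theta_i\,M(tF_i)=M(t\bar F)\qquad\text{for all }t>0.\tag{3.3}$$

Let $X_\varepsilon=Q_1F_iQ_2$ attain the maximum defining $V(F_i)$. By Ky Fan's inequality, $\sum_{k\ge3}(X_\varepsilon)_{kk}$ is at most the sum of the $n-2$ largest singular values of $F_i$, which is $\alpha-\varepsilon b_i/(4\alpha^3)$.

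Any accumulation point $X$ of $X_\varepsilon$ as $\varepsilon\to0$ has operator norm $a$ and satisfies $\sum_{k\ge3}X_{kk}=\alpha$. This forces $X=\operatorname{diag}(G',a,\dots,a)$ with $|G'|=|G_i|$ and $\det G'=\det G_i$. Thus $A(X_\varepsilon^\flat)\to A(G_i)$, and for small $\varepsilon$,
$$V(F_i)\le\alpha^4+\varepsilon\big(A(G_i)-b_i\big)+o(\varepsilon)<\alpha^4+\varepsilon A(I)\le V(\bar F).$$

Fix such an $\varepsilon$, and choose $v>0$ with $\max_iV(F_i)<v<V(\bar F)$. By (3.2), for all large $t$ the set $S_{t^4v}$ contains every $tF_i$ but not $t\bar F$. By (3.3), it is not polyconvex.

Suppose now that $\phi\circ W$ is polyconvex with $\phi$ nonconstant. By Lemma 2.1 ii), $S_c=\{\phi\circ W\le\phi(c)\}$ for large $c$. These sets would then be polyconvex, a contradiction. ∎

## 4 Polyconvex rescalings of planar energies

### 4.1 An auxiliary estimate on compact sets

As in the convex case [7, 9], we begin with exponential rescalings. The main difficulty arises where a level curve of $g$ is tangent to a coordinate direction, since a rescaling adds no convexity in that direction.

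**Proposition 4.1.** *Let $W\in\mathcal M_2\cap C^{2,1}_{\mathrm{loc}}$ have no flat points other than minimizers. Let $\Gamma,\mathcal K\subset\mathcal V$ be compact, with $g>\min g$ on $\Gamma$. Then there is $k>0$ such that for each $\gamma\in\Gamma$ some $c\in[c_-,c_+]$ satisfies*
$$\frac{e^{k\Delta}-1}{k}\ \ge\ N_c\qquad\text{for all }\nu\in\mathcal K.\tag{4.1}$$

*Proof.* We start with two observations.

**(A)** *If $Dg(t,t)=0$ and $f(t)>\min f$, then $D^2g(t,t)=\mu\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ with $\mu>0$.*

Indeed, the q-convex function $f$ has no strict local maximum, and any strict local minimum is global. Hence $f''(t)=0$, so the Hessian has the stated form with $\mu=g_{11}(t,t)\ge0$. If $\mu=0$, then $W(tI+H)=f(t)+o(|H|^2)$, and $tI$ would be flat.

**(B)** *If $f(t)>g(\gamma)$ for some $t\ge\gamma_1$, then $\Delta>0$ whenever $\nu_2\ge t$. If $f(t)>g(\gamma)$ for some $t\le\gamma_2$, then $\Delta>0$ whenever $\nu_1\le t$.*

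Indeed, $\{f\le g(\gamma)\}$ is an interval containing $\sqrt{\gamma_1\gamma_2}$, and $g(\nu)\ge f(\sqrt{\nu_1\nu_2})$.

The left-hand side of (4.1) is nondecreasing in $k$. By compactness, it therefore suffices to do the following for each $\gamma^*\in\Gamma$. We choose $c=c(\gamma)\in[c_-,c_+]$ continuously near $\gamma^*$ and write $N=N_c$. We then show that every pair $(\gamma^*,\nu^*)$ with $\nu^*\in\mathcal K$ has a neighbourhood on which (4.1) holds for some $k$. Each of the following conditions is sufficient:

- **(G1)** $\Delta>0$ or $N<0$ at the pair;
- **(G2)** $\Delta\ge N$ near the pair;
- **(G3)** $N=0$ at the pair, and $\Delta\ge N-CN^2$ near it for some $C>0$.

For (G3), take $k=4C$ and use $\log(1+u)\le u-u^2/4$ for $|u|<1$.

We distinguish cases by the signs of $g_1$ and $g_2$ at $\gamma^*$. Since $\gamma_1g_1\ge\gamma_2g_2$, the list below is complete. Unless nearby pairs are mentioned, all quantities refer to $(\gamma^*,\nu^*)$.

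**Case 1: $g_1g_2>0$.** Take $c=c_+$. By Lemma 2.3, $\Delta\ge N$ for all pairs with $pq\le0$. This gives (G2) if $pq<0$.

If $\nu^*=\gamma^*$, nearby pairs with $pq>0$ satisfy $|p|+|q|\le C|N|$. Taylor's theorem then gives (G3).

It remains to check (G1) for $pq\ge0$ and $(p,q)\ne0$. Suppose first that $g_1,g_2>0$.

- If $p,q\le0$, then $N=g_2q+p(g_1+c_+q)<0$, by (2.2) and $q>-\gamma_2$.
- If $p\ge0$ and $0\le q\le\delta$, then $\Delta\ge g_2q+p(g_1+c_-q)>0$, since $g_1+c_-q$ lies between $g_1$ and $g_2$.
- If $q>\delta$, then $\Delta>0$ by (B). Here $f(\gamma_1)>g(\gamma)$ by the preceding item if $\delta>0$, while $f'(\gamma_1)>0$ if $\delta=0$.

Now suppose that $g_1,g_2<0$, so that $c_+<0$.

- If $p,q\ge0$, then $N<0$.
- If $q\le0$ and $-\delta\le p\le0$, then $\Delta\ge g_1p+q(g_2+c_-p)>0$.
- If $p<-\delta$, then $\Delta>0$ by (B), as before.

**Case 2: $g_1>0>g_2$.** Here $\delta>0$. Take $c=c_-$, so that
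$$N=g_1p\Big(1-\frac q\delta\Big)+g_2q\Big(1+\frac p\delta\Big).\tag{4.2}$$
If $\nu_2\ge\gamma_1$ or $\nu_1\le\gamma_2$, then $N<0$ by (4.2).

Otherwise all nearby pairs are compatible, and $\Delta\ge N$ holds for those with $pq\ge0$. As in Case 1, this gives (G2) if $pq>0$ and (G3) if $\nu^*=\gamma^*$. For the remaining $(p,q)\ne0$, condition (G1) holds.

- If $p\ge0\ge q$, then $\Delta\ge g_2q+p(g_1+c_+q)>0$ by (2.2).
- If $p\le0\le q$, then $q-p\le\delta$, and (4.2) gives $N<0$.

**Case 3a: $g_1>0=g_2$.** Again $\delta>0$. Convexity in the second variable gives $f(\gamma_1)\ge g(\gamma)$. Equality would make $g(\gamma_1,\cdot)$ constant on $[\gamma_2,\gamma_1]$. Then $Dg$ and $g_{22}$ would vanish at $(\gamma_1,\gamma_1)$, contrary to (A). By (B), we conclude that $\Delta>0$ if $q\ge\delta$.

For $-\gamma_2<q<\delta$ and every $c\in[c_-,c_+]$, we have
$$N_c=\kappa p,\qquad\kappa:=g_1+cq>0 .$$
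Thus $N<0$ if $p<0$. If $p>0$ and $q<\delta$, then $\Delta>0$ by Lemma 2.3. Whatever $c$ we choose, (G1) therefore holds outside the compact set
$$Z=\{\nu\in\mathcal K:\ \nu_1=\gamma_1^*,\ g(\nu)\le g(\gamma^*)\}.$$

Pairs near $\{\gamma^*\}\times Z$ are compatible. They satisfy $\kappa\ge\kappa_0$ for all $c\in[c_-,c_+]$, with some fixed $\kappa_0>0$. By convexity in each variable and the Lipschitz continuity of $D^2g$, they also satisfy
$$\Delta\ \ge\ g(\nu_1,\gamma_2)-g(\gamma)+q\,\partial_2g(\nu_1,\gamma_2)\ \ge\ g_1p+g_2q+g_{12}\,pq-Cp^2.\tag{4.3}$$
Put $\Lambda=(C+1)/\kappa_0$ and $\tilde c=g_{12}+\Lambda g_2$. Let $c(\gamma)$ be the point of $[c_-,c_+]$ closest to $\tilde c$.

If $(\tilde c-c)pq<0$, then either $c=c_+$ and $pq<0$, or $c=c_-$ and $pq>0$. In both situations $\Delta\ge N$ by Lemma 2.3. Otherwise $N\le N_{\tilde c}$. Using (4.3) and $g_2q=N-\kappa p$, we find
$$\Delta-N\ \ge\ -\Lambda g_2\,pq-Cp^2=(\Lambda\kappa-C)p^2-\Lambda pN\ \ge\ -\tfrac14\Lambda^2N^2 .$$
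Thus (G3) holds on $Z$.

**Case 3b: $g_1=0>g_2$.** The roles of $p$ and $q$ are now exchanged. By (A), $f(\gamma_2)>g(\gamma)$, so $\Delta>0$ if $p\le-\delta$. For $p>-\delta$ we have $N_c=\kappa q$ with $\kappa:=g_2+cp<0$. Hence (G1) holds unless $q=0$ and $\Delta\le0$.

Near the remaining pairs, $\kappa\le-\kappa_0<0$, and (4.3) holds with error $Cq^2$. Take $\tilde c=g_{12}-\Lambda g_1$ and define $\Lambda$ and $c$ as before. Then either $\Delta\ge N$, or
$$\Delta-N\ \ge\ \Lambda g_1\,pq-Cq^2=(-\Lambda\kappa-C)q^2+\Lambda qN\ \ge\ -\tfrac14\Lambda^2N^2 .$$
This is again (G3).

**Case 4: $g_1=g_2=0$.** Suppose that $\delta>0$. Then $c_\pm=0$, so $\Delta\ge0$ for all compatible $\nu$. By Lemma 2.1, $g$ is constant on the arc of the hyperbola $\nu_1\nu_2=\gamma_1\gamma_2=:t^2$ from $(t,t)$ to $\gamma$. It also has a local minimum at $(t,t)$. This contradicts (A).

Hence $\gamma^*=(t,t)$. By (A), $c_-=-2\mu$ and $c_+=0$, so we may take $c\equiv-\mu$ near $\gamma^*$. If $pq>0$, then $N<0$. Near $(\gamma^*,\gamma^*)$,
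$$\Delta-N=\big(\tfrac\mu2+o(1)\big)(p^2+q^2)\ge0,$$
which is (G2).

Finally, let $pq\le0$ and $\nu^*\ne\gamma^*$. By the proof of Lemma 2.3, $\nu^*$ is the pair of singular values of $tI+H$ for some $H$ of rank one. By (2.3), the singular values of $tI+sH$ differ by $|s|\,|H|$. Therefore
$$W(tI+sH)=f(t)+\tfrac\mu2s^2|H|^2+o(s^2).$$
Convexity in $s$ gives $\Delta>0$. ∎

### 4.2 The characterization

*Proof of Theorem 1.3.* Assume i), and let $F$ be a flat point with $W(F)>\min W$. By Lemma 2.1, $\phi$ is Lipschitz near $W(F)$, so
$$\phi(W(F+H))=\phi(W(F))+o(|H|^2).$$
By Lemma 2.2, $F$ minimizes $\phi\circ W$, and hence $W$. This contradiction proves ii).

Now assume ii), and normalize $\min W=0$. For $j\in\mathbb Z$, apply Proposition 4.1 to
$$\Gamma_j=\{2^j\le g\le2^{j+1}\},\qquad\mathcal K_j=\{g\le2^{j+3}\}.$$
We obtain $k_j>0$ and, for each $\gamma\in\Gamma_j$, a function $N=N_c$ satisfying (4.1). The coefficients of $N$ are bounded uniformly on $\Gamma_j$. Hence there is $C_j>0$ with
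$$N(\nu)\le C_j\,\omega(g(\nu))\quad\text{for all }\nu\in\mathcal V,\qquad\omega(s):=\max\{1+|\nu|^2:g(\nu)\le s\}.$$
Choose $K_j\ge k_j$ so large that
$$\frac1{K_j}+2^{j-1}e^{-2^{j-1}K_j}\le\frac{1-e^{-2^{j-1}k_j}}{k_j},\qquad e^{2^{j+1}K_j}\ge C_j,\qquad2^{j-2}e^{2^{j-2}K_j}\ge\omega(2^{j+1}).\tag{4.4}$$
Let $k$ be a smooth function on $(0,\infty)$ with $k\ge K_j$ on $[2^{j-1},2^{j+3}]$ for every $j$. Then
$$\phi(s)=\int_0^s\exp\Big(\int_1^rk\Big)\,dr$$
is convex and strictly increasing on $[0,\infty)$, and smooth on $(0,\infty)$.

Let $\gamma\in\Gamma_j$ and $\nu\in\mathcal V$, and put $t=g(\gamma)$ and $s=g(\nu)$. We claim that
$$\Phi:=\frac{\phi(s)-\phi(t)}{\phi'(t)}=\int_t^s\exp\Big(\int_t^rk\Big)\,dr\ \ge\ N(\nu).\tag{4.5}$$
There are three ranges of $s$.

- If $2^{j-1}\le s\le2^{j+3}$, then $\Phi\ge(e^{k_j(s-t)}-1)/k_j\ge N(\nu)$.
- If $s<2^{j-1}$, split the integral at $2^{j-1}$. This bounds $-\Phi$ by the left-hand side of the first inequality in (4.4). By (4.1), $-N(\nu)$ is at least its right-hand side.
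- If $2^i\le s\le2^{i+1}$ with $i\ge j+3$, integrate only over $3\cdot2^{i-2}\le r\le2^i$. This gives
$$\Phi\ \ge\ 2^{i-2}\,e^{2^{j+1}K_j}\,e^{2^{i-2}K_i}\ \ge\ C_j\,\omega(2^{i+1})\ \ge\ N(\nu).$$

By (4.5) and Lemma 2.3 i), the function $\phi(t)+\phi'(t)N$ is a polyconvex minorant of $\phi\circ W$. It touches $\phi\circ W$ at all matrices with singular values $\gamma$. At minimizers of $W$, the constant $0$ is such a minorant. Thus $\phi\circ W$ is a supremum of polyconvex functions, and so it is polyconvex. ∎

## 5 Conclusion

Mielke's conjecture fails in every dimension, even for quasiconvex energies and even if arbitrary rescalings are allowed. For planar energies of class $C^{2,1}$, the only obstruction to a polyconvex rescaling is a flat point above the minimal level. For $n\ge3$ the sublevel sets themselves can fail to be polyconvex, even under strict ellipticity.

It was asked in [14] whether every $W\in\mathcal M_2$ is quasiconvex. We have not settled this special case of Morrey's problem. Theorem 1.3 gives a positive answer only up to rescaling, and only under its hypotheses.

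## Appendix A Sharpness of the regularity assumption

**Proposition A.1.** *There is $W\in\mathcal M_2$, of class $C^{2,\alpha}_{\mathrm{loc}}$ for all $\alpha<1$, whose only critical points are minimizers, such that $\phi\circ W$ is not polyconvex for any strictly increasing $\phi$.*

*Proof.* **Construction.** Fix smooth functions of one variable as follows:

- $G$ vanishes on $(0,3]$, and $G''>0$ on $(3,\infty)$;
- $\sigma$ is $1$-periodic, $\zeta$ has compact support, and both equal the identity near $0$;
- $\eta$ vanishes near $0$, is affine on each side outside a compact set, and satisfies $\eta''\ge|\zeta''|\max|\sigma|$;
- $\theta=1$ on $(0,4]$ and $\theta=0$ on $[5,\infty)$;
- $\chi\ge0$ has support in $(1,2)$ and equals $1$ on $[\frac54,\frac74]$.

Put $\delta_j=e^{-4^j}$ and $\varepsilon_j=4^j\delta_j$. Writing $u=\lambda_1$ and $s=\lambda_2-2$, let $h=\sum_{j\ge j_0}h_j$ with
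$$h_j=\varepsilon_j\delta_j^2\,\chi\big(2^j(u-6)\big)\,\theta(\lambda_2)\Big[\eta\Big(\frac s{\delta_j}\Big)+\zeta\Big(\frac s{\delta_j}\Big)\,\sigma\Big(\frac u{\delta_j}\Big)\Big].$$
The $h_j$ have disjoint supports in $D=[6,7]\times(0,5]$. They are convex in $\lambda_2$ on $(0,4]$ and satisfy
$$|h_j|\le C_0\varepsilon_j\delta_j,\qquad\|h_j\|_{C^{2,\alpha}}\le C\varepsilon_j\delta_j^{-\alpha}.$$
Hence $h\in C^{2,\alpha}$ for all $\alpha<1$, and $\|h\|_{C^2}\to0$ as $j_0\to\infty$. With $\psi$ as in Section 3.2, define
$$W=\widetilde W+\psi\Big(\frac1{\det F}-1\Big),\qquad\widetilde W=G(\lambda_1+h)+G(\lambda_2).$$

**Properties of $W$.** For $h=0$, the function $\widetilde W$ is smooth and convex. On $D$, for large $j_0$, its singular value representation satisfies
$$g_{11}>0,\qquad g_{22}\ge0,\qquad c_-<g_{12}<c_+ .$$
For $H$ of rank one, its second derivative at a diagonal matrix is (cf. [10])
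$$g_{11}H_{11}^2+g_{22}H_{22}^2+\tfrac12(c_+-g_{12})(H_{12}-H_{21})^2+\tfrac12(g_{12}-c_-)(H_{12}+H_{21})^2\ \ge\ 0 .$$
So $W$ is rank-one convex. Its sublevel sets are compact, and $f$ is convex. Hence $W\in\mathcal M_2$.

If $\lambda_1>\max\{\lambda_2,3\}$, then $\lambda_1g_1>\lambda_2g_2$. Critical points therefore satisfy $\lambda_1=\lambda_2$ or $\lambda_1\le3$, and in both cases they are minimizers.

**The obstruction.** Suppose that $\phi\circ W$ is polyconvex with $\phi$ strictly increasing, and let $\Phi=\phi\circ G$. For $5<u<8$ and $|s|\le1$,
$$\phi\big(W(\operatorname{diag}(u,2+s))\big)=\Phi(u+h).$$
Since $h=0$ for $s=0$, the function $\Phi$ is convex on $(5,8)$. Its right derivative $\Phi'$ is thus bounded between two positive constants on $[6,7]$.

Fix $j$, write $\varepsilon=\varepsilon_j$ and $\delta=\delta_j$, and let $J=6+2^{-j}(\frac54,\frac74)$. For $u_*\in J\cap\delta\mathbb Z$, we have $h=\varepsilon s(u-u_*)$ near $(u,s)=(u_*,0)$. Let $u_0=u_*+r$, with $r\in(0,\delta)$ small, be a point where $\Phi$ is differentiable. By Lemma 2.2, there are $a,c\in\mathbb R$ with
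$$\Phi(u+h)\ \ge\ \Phi(u_0)+as+(b+cs)(u-u_0),\qquad b=\Phi'(u_0).\tag{A.1}$$

For small $|s|$, the left-hand side equals $\Phi(u_0)$ on the curve $(u-u_*)(1+\varepsilon s)=r$. Expanding (A.1) along this curve to second order in $s$ gives
$$a=r\varepsilon b>0,\qquad c\ge\varepsilon b .$$
Now take $s=1$ and $u=u_0+2C_0\delta$ in (A.1). Provided that $u\in J$, we obtain
$$\Phi\big(u_0+(2+\varepsilon)C_0\delta\big)-\Phi(u_0)\ \ge\ 2(1+\varepsilon)\,b\,C_0\delta .$$
By convexity, $\Phi'(u_0+3C_0\delta)\ge(1+\varepsilon/3)\,\Phi'(u_0)$.

Thus $\Phi'$ grows by the factor $1+\varepsilon_j/3$ across every subinterval of $J$ of length $(3C_0+3)\delta_j$. Across $J$ it grows by a factor of at least $\exp(c_12^{-j}\varepsilon_j/\delta_j)=\exp(c_12^j)$, with $c_1>0$ independent of $j$. For large $j$ this contradicts the bounds on $\Phi'$. ∎
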